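\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\Sph}{\mathbb S}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pos}{\mathrm{pos}}
\DeclareMathOperator*{\colim}{colim}

\title{Betti torsors over fields and over $\Spec(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify torsors over a field $k$ in the geometry of presentable symmetric monoidal stable $\infty$-categories, for all locally compact groups with solvable identity component. They are the representations of $\mathrm{Gal}_k\times\R_{>0}$, where the second factor comes from Scholze's torsor of wild Betti sheaves. Over $\Spec(\Z)$ the answer is different: every prime number carries an $\R_{>0}$-torsor of its own.
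\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In ordinary algebraic geometry, the fundamental group of a field is profinite, and connected topological groups play no role. This changes when commutative rings are replaced by presentable symmetric monoidal stable $\infty$-categories. A locally compact group $G$ then defines a group object through its category of sheaves. Scholze \cite{Scholze} discovered that the category $\W$ of completely and continuously $\R$-filtered spectra defines a nontrivial $\R_{>0}$-torsor
\[
\mathcal W=\Spec(\W)\to\Spec(\Sph).
\]
The category $\W$ goes back to Tamarkin \cite{Tamarkin}; see also \cite{Vaintrob}, \cite{KZ}. Scholze shows that it is universal among coefficient categories carrying an exponential local system. This says nothing about other torsors, and two questions arise:
\begin{enumerate}
\item[(i)] How much has the fundamental group of a field grown?
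\item[(ii)] Is $\mathcal W$ the only $\R_{>0}$-torsor over $\Spec(\Z)$, up to scalars?
\end{enumerate}

For a ring $A$, write $\W_A=\W\otimes\D(A)$, and let $H^1(A,G)$ be the set of isomorphism classes of $G$-torsors over $\Spec(A)$. We allow all torsors that are trivialized by a map satisfying descent for categories; there is no finiteness or rigidity hypothesis. If $k$ is a field with separable closure $k^s$, then $\Spec(\W_{k^s})\to\Spec(k)$ is a torsor under
\[
\Pi_k=\mathrm{Gal}(k^s/k)\times\R_{>0}.
\]

\begin{theorem}\label{thm:field}
Let $k$ be a field and $G$ a locally compact group. Pushing out $\Spec(\W_{k^s})$ defines an injection
\[
\Hom_{\mathrm{cont}}(\Pi_k,G)/\mathrm{conjugation}\longrightarrow H^1(k,G).
\]
If the identity component of $G$ is solvable, this is a bijection.
\end{theorem}

Thus $\Pi_k$ is the fundamental group of $k$ as far as these groups can tell. They include all locally compact abelian groups, all totally disconnected groups, and the Weil groups of local and global fields. We do not know whether the solvability hypothesis can be removed.

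We view $\mathcal W$ as an $\R$-torsor via the logarithm. By the theorem, $H^1(k,\R)=\R\cdot\mathcal W$. An $\R$-torsor $P$ over any commutative ring $A$ therefore has a \emph{slope} $\theta_P(\mathfrak p)\in\R$ at each prime ideal, defined by $P_{\kappa(\mathfrak p)}\cong\theta_P(\mathfrak p)\cdot\mathcal W$. One might expect the slope to be locally constant, but it is not.

\begin{theorem}\label{thm:ring}
Let $A$ be a commutative ring. The slope $\theta_P:\Spec(A)\to\R$ of any $\R$-torsor $P$ is continuous for the constructible topology. Every function that is locally constant for the constructible topology is the slope of some torsor.
\end{theorem}

So the answer to (ii) is no. For each prime $p$ there is a torsor $P_p$ over $\Z$ that is trivial over $\Z[1/p]$ and equal to $\mathcal W$ over $\mathbb F_p$, and $\mathcal W,P_2,P_3,P_5,\ldots$ are linearly independent in $H^1(\Z,\R)$. On the other hand, every $\R$-torsor over $\Z$ satisfies
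\[
\lim_{p\to\infty}\theta_P(p)=\theta_P(0).
\]

The main step is to show that all $\R$-torsors over $\W_k$ are trivial. By the Fourier transform, such a torsor is a family of invertible $\W_k$-linear categories $\M_\xi$, $\xi\in\R$, with $\M_\xi\otimes\M_\eta=\M_{\xi+\eta}$. The unit of $\M_0$ spreads to an approximately invertible object of $\M_{\xi/n}$ for large $n$. Its $n$-th tensor power lies in $\M_\xi$, and a computation with barcodes shows that the error has not grown. We can therefore pass to a limit.

To our knowledge, the closest earlier result is Stefanich's classification of invertible categories over rings \cite{Stefanich}. It does not apply to $\W_k$, but we use it to pass from $\R$ to $\R/\Z$. The paths of compact morphisms in Lemma~\ref{lem:lift} come from Efimov's Urysohn lemma \cite{Efimov}. The rescaled tensor powers are reminiscent of Viterbo's symplectic homogenization \cite{Viterbo}.

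\section{Torsors}

A \emph{$2$-ring} is a presentable symmetric monoidal stable $\infty$-category. A map $\mathcal A\to\E$ of $2$-rings is a \emph{cover} if presentable module categories satisfy effective descent along it. Covers are stable under base change and composition, and all sheaves and torsors on $2$-rings refer to this topology. (As usual, one bounds the size of the $2$-rings by a large cardinal.) We use two standard sources of covers.
\begin{enumerate}
\item[(a)] The functor $\mathcal A\to\E$ has an $\mathcal A$-linear left adjoint whose image generates $\mathcal A$ under colimits; this is Beck--Chevalley descent \cite[\S4.7.5]{HA}. Examples are open covers, the map $\Sp\to\W$, and $\mathcal A\to\Mod_B(\mathcal A)$ for a dualizable commutative algebra $B$ that generates $\mathcal A$ as a localizing ideal.
\item[(b)] The functor is $\D(A)\to\D(A')$ for a ring map $A\to A'$ that splits as a map of $A$-modules, and is thus descendable \cite[\S3]{Mathew}.
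\end{enumerate}

The \emph{open subsets} of $\Spec(\E)$ are the coidempotent objects $e\to1$; the cones are the idempotent algebras, or closed subsets. For a locally compact Hausdorff space $X$, write $\D(X,\E)$ for the $\E$-valued sheaves on $X$, and $X(\E)$ for the space of maps of $2$-rings $\D(X,\Sp)\to\E$. By Aoki's theorem \cite{Aoki}, $X(\E)$ is the set of frame homomorphisms from the open subsets of $X$ to those of $\Spec(\E)$. In particular, equality in $X(\E)$ can be checked after any jointly conservative family of base changes.

For a locally compact group $G$, the functor $\E\mapsto G(\E)$ is a sheaf of groups. A $G$-torsor over $\mathcal A$ is thus given by a cover $\E$ and a cocycle in $G(\E\otimes_{\mathcal A}\E)$. By descent, it is the spectrum of a twisted form of $\D(G,\mathcal A)$.

We recall the following from \cite{Scholze}. There are invertible objects $\Sph(r)\in\W$, with $\Fil_{r'}\Sph(r)=\Sph$ for $r'\geq r$ and $0$ otherwise. They extend to a homomorphism $a\mapsto\Sph(a)$ from $\R(\E)$ to the Picard groupoid of any $\W$-algebra $\E$. The Fourier transform with kernel $\Sph(x\xi)$ is an equivalence. Finally,
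\begin{equation}\label{eq:WW}
\W\otimes\W\cong\D(\R_{>0},\W),
\end{equation}
where the two copies of $\Sph(r)$ become $\Sph(r)$ and $\Sph(r\lambda)$ for a coordinate $\lambda$ on $\R_{>0}$.

For an object $x$ of a $\W$-module, put $x(r)=x\otimes\Sph(r)$, and let $T^\epsilon:x(\epsilon)\to x$ be the natural map. The \emph{bar} $\Sph[a,b)$ is the cone of $\Sph(b)\to\Sph(a)$; it is \emph{born} at $a$ and has \emph{length} $b-a$. We use the same notation after base change. For a field $k$, the category $\W_k$ is the quotient of the derived category of graded modules over $\Lambda=k[T^{\R_{\geq0}}]$ by the almost zero objects and the objects on which $T$ is invertible. Thus
\[
B=\Sph[0,1)=\Lambda/T
\]
is a commutative algebra in $\W_k$. It defines a cover by (a), as $\Sph(0)=\colim_n\Sph[-n,0)[-1]$.

\begin{lemma}\label{lem:nil}
A torsor over $\W_k$ is trivial if it becomes trivial over $B$, or over $\W_{k'}$ for a finite purely inseparable extension $k'/k$.
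\end{lemma}

\begin{proof}
Let $R$ be the algebra $B$ or $k'$. As a module over itself, $R\otimes R$ is a finite extension of $R$-modules. Hence base change along $R\otimes R\to R$ is conservative. The cocycle of a section over $R$ becomes trivial after this base change, so it is trivial.
\end{proof}

\begin{proposition}\label{prop:points}
Let $X$ be the product of a profinite set with $\R^n$. The open subsets of $\Spec(\D(X,\W_k))$ are those of $X$. In particular, $G(\D(X,\W_k))=C(X,G)$.
\end{proposition}

\begin{proof}
Nonzero objects $V,V'\in\W_k$ have nonzero tensor product. Indeed, represent them by complexes of graded $\Lambda$-modules with torsion homology. The homology of $V\otimes V'$ surjects onto $\mathrm{Tor}_1(H_*V,H_*V')$. This contains $\mathrm{Tor}_1$ of two cyclic submodules that are not almost zero, and so it is not almost zero. This settles the case of a point.

In general, a coidempotent $e$ has stalks $0$ or $1$. The functor sending $V$ to the cone of $\Fil_{<0}V\to\colim_r\Fil_rV$ preserves colimits on $\W_k$ and sends $1$ to $k$. It turns $e$ into a subsheaf of the constant sheaf, so the set where $e_x=1$ is open. This set determines $e$, because stalks are conservative in finite covering dimension.
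\end{proof}

\begin{corollary}\label{cor:cech}
The $G$-torsors over $k$ that become trivial over $\W_{k^s}$ are classified by the conjugacy classes of continuous homomorphisms $\Pi_k\to G$.
\end{corollary}

\begin{proof}
By \eqref{eq:WW} and Galois theory, the \v Cech nerve of this cover has terms $\D(\Pi_k^n,\W_{k^s})$. By Proposition~\ref{prop:points}, its cocycles are the continuous homomorphisms, and two of them are cohomologous exactly when they are conjugate.
\end{proof}

\section{Tame objects}

We recall some facts on a dualizable stable category $\M$, see \cite{Efimov}. The colimit functor $\mathrm{Ind}(\M)\to\M$ has a left adjoint $\hat y$. A map $x\to x'$ is \emph{compact} if it factors through $\hat y(x')$, or equivalently if it vanishes in the Calkin category. Every compact map is a composite of two compact maps, and every term of the ind-system $\hat y(x)$ maps compactly to a later term. Exterior tensor products of compact maps are compact. A functor with a colimit-preserving right adjoint commutes with $\hat y$, and so preserves compact maps.

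Fix a commutative ring $A$ and a compact Hausdorff space $X$, and put $\mathcal B=\D(X,\W_A)$. This category is dualizable, and hence so is any invertible $\mathcal B$-module $\M$.

\begin{definition}
An object $x\in\M$ is \emph{tame} if $T^\epsilon:x(\epsilon)\to x$ is compact for all $\epsilon>0$. Two objects $x,x'$ are \emph{$\delta$-interleaved} if there are maps $x(\delta)\to x'$ and $x'(\delta)\to x$ for which both composites are $T^{2\delta}$.
\end{definition}

Bars are tame, since the fibre of $\Fil_{<a}V\to\Fil_{<b}V$ commutes with colimits in $V$.

\begin{lemma}\label{lem:tame}
Tameness is preserved by the tensor products $\M\times\M'\to\M\otimes_{\mathcal B}\M'$ of invertible modules, by pullback along maps of compact Hausdorff spaces, and by base change in $A$.
\end{lemma}

\begin{proof}
By \eqref{eq:WW}, the multiplication $\mathcal B\otimes_A\mathcal B=\D(X\times X\times\R_{>0},\W_A)\to\mathcal B$ is restriction to a closed subset. Thus all the functors involved have colimit-preserving right adjoints. For tensor products, also use $T^{2\epsilon}=T^\epsilon\otimes T^\epsilon$.
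\end{proof}

\begin{lemma}\label{lem:spread}
Let $e=\colim_ie_i$ be a filtered colimit of idempotent algebras in $\mathcal B$, and let $V,V'\in\mathcal B$ be tame. If $V\otimes e$ and $V'\otimes e$ are $\delta$-interleaved, $\delta\geq 0$, and $\delta'>\delta$, then $V\otimes e_i$ and $V'\otimes e_i$ are $\delta'$-interleaved for large $i$.
\end{lemma}

\begin{proof}
After multiplication by $T^\epsilon$, the two maps lift to a finite stage. After another multiplication by $T^\epsilon$, the two relations hold at a finite stage.
\end{proof}

The next lemma is our source of tame objects.

\begin{lemma}\label{lem:lift}
Let $e\in\mathcal B$ be an idempotent algebra and let $s\in\Mod_e(\M)$ be tame. Let $\delta>0$ and $c=N\delta$ for an integer $N\geq1$. There is a tame $x\in\M$ such that $x\otimes e$ is $3\delta$-interleaved with $s\otimes\Sph[0,c)$.
\end{lemma}

\begin{proof}
Regard $s$ as an object of $\M$, and let $(z_\alpha)$ be the ind-system $\hat y(s)$ formed in $\M$. Then $(z_\alpha\otimes e)$ is $\hat y(s)$ formed in $\Mod_e(\M)$, which by tameness is the ind-system $(s(t))_{t\downarrow0}$. So there are compact maps $z_0\to\cdots\to z_N$ in $\M$, numbers $\delta>t_0>\cdots>t_N>0$, and a sequence
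\[
s(t_0)\to z_0\otimes e\to s(t_1)\to z_1\otimes e\to\cdots\to z_N\otimes e
\]
whose two-step composites are the given transition maps. By repeatedly factoring compact maps, we obtain a functor $Z:(\delta\mathbb Q,\leq)\to\M$ that vanishes outside $[0,c)$, has $Z_{j\delta}=z_j$ for $0\leq j<N$, and sends every strict inequality to a compact map.

For any functor $Z$ on $\delta\mathbb Q$, consider the coend
\[
\mathrm{Rees}(Z)=\int^tZ_t\otimes\Sph(t).
\]
The map $Z_{\bullet-\epsilon}\to Z_\bullet$ induces $T^\epsilon$. We take $x=\mathrm{Rees}(Z)$.

To see that $x$ is tame, let $\mu=\delta/m$ and consider the step functors $Z^i_t=Z_{\mu\lfloor t/\mu\rfloor-i\mu}$. Then $T^{3\mu}$ factors through
\[
\mathrm{Rees}(Z^2)\to\mathrm{Rees}(Z^1)\to\mathrm{Rees}(Z^0).
\]
Here $\mathrm{Rees}(Z^i)$ is the cone of a map of finite sums
\[
\bigoplus_jZ^i_{j\mu}\otimes\Sph((j+1)\mu)\to\bigoplus_jZ^i_{j\mu}\otimes\Sph(j\mu),
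\]
and the two maps are compact on both sums. In the Calkin category, we have two maps of triangles, each vanishing on two vertices. Their composite vanishes on the third vertex, so $T^{3\mu}$ is compact.

Finally, $x$ is $\delta$-interleaved with the Rees object of the step functor with values $z_j$. After tensoring with $e$, this is $\delta$-interleaved with that of the step functor with values $s(t_j)$. The latter is $\delta$-interleaved with the Rees object of the functor with constant value $s$ on $[0,c)$, which is $s\otimes\Sph[0,c)$.
\end{proof}

For the rest of this section, $A=k$ is a field. We use two theorems on persistence modules whose transition maps have finite rank. Up to almost zero modules, they are uniquely direct sums of interval modules \cite{CCS}. If two of them are $\delta$-interleaved, there is a partial matching of their intervals that covers all intervals of length $>2\delta$ and moves endpoints by at most $\delta$ \cite{CSGO}. We refer to the second theorem as \emph{stability}.

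\begin{lemma}\label{lem:barcode}
A tame object $V\in\W_k$ is a direct sum of shifted bars $\Sph[a,b)[m]$, only finitely many of which have length $>\epsilon$ for any $\epsilon>0$.
\end{lemma}

\begin{proof}
Bars generate $\W_k$, so each $T^\epsilon$ factors through a finite complex of bars. Hence $H_*(\Fil_\bullet V)$ has transition maps of finite rank, and its intervals satisfy the stated finiteness. By the Mittag-Leffler condition, $H_*(\Fil_rV)=\lim_{r'>r}H_*(\Fil_{r'}V)$. So an interval with endpoints $a<b$ gives a class in $H_m(\Fil_aV)$ that dies at $b$, and thus a map $\Sph[a,b)[m]\to V$. The sum of these maps is an almost isomorphism on homology.
\end{proof}

\begin{definition}
Let $0<\delta<c$. A tame $V\in\W_k$ is \emph{$(\delta,c)$-simple} if it has a bar of length $\geq c$, born at some $h$ in some degree $m$, such that all other bars of length $>\delta$ are born at or after $h+c$. We call this the \emph{main bar}, and put $\pos(V)=(h,m)\in\R\times\Z$.
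\end{definition}

Thus $V$ is the sum of its main bar, a \emph{short} part killed by $T^\delta$, and a \emph{late} part. In the following lemma, it is essential that the constants do not change.

\begin{lemma}\label{lem:simple}
Let $V,V'\in\W_k$ be tame. Then $V\otimes V'$ is $(\delta,c)$-simple if and only if both $V$ and $V'$ are. In that case $\pos(V\otimes V')=\pos(V)+\pos(V')$.
\end{lemma}

\begin{proof}
For $l\leq l'$, the map $T^{l'}$ vanishes on $\Sph[0,l)$, so
\[
\Sph[0,l)\otimes\Sph[0,l')=\Sph[0,l)\oplus\Sph[l',l'+l)[1].
\]
This gives the ``if'' direction and the additivity. Conversely, suppose that $V\otimes V'$ is simple. In each of $V$ and $V'$, choose an earliest bar among those of length $>\delta$. Their product contains an earliest such bar of $V\otimes V'$, which must be the main bar. So both have length $\geq c$. Any other bar of $V$ of length $>\delta$, multiplied by the chosen bar of $V'$, gives a late bar of $V\otimes V'$. It is therefore born at least $c$ after the chosen bar of $V$. The same holds for $V'$.
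\end{proof}

\begin{lemma}\label{lem:family}
Let $V\in\D(X,\W_k)$ be tame with $(\delta,c)$-simple stalks. Then $\pos(V):X\to\R\times\Z$ is continuous. Suppose moreover that $\pos(V)=0$, $\delta\leq1/100$ and $c\geq2$. Then, locally on $X$, there are maps
\[
\alpha:\Sph(2\delta)\to V,\qquad\beta:V\to B(-2\delta)
\]
that have a nonzero component on the main bar of every stalk. If $X$ is an interval, they exist globally.
\end{lemma}

\begin{proof}
Let $\xi\in X$ and $\epsilon>0$. By Lemma~\ref{lem:spread}, $V$ is $\epsilon$-interleaved with the constant sheaf $V_\xi$ on a closed neighbourhood of $\xi$. Stability now gives the continuity.

Take $\epsilon=\delta$. The main bar gives maps $\Sph(0)\to V_\xi\to B$ whose composite is the unit. So near $\xi$ we get $\alpha':\Sph(\delta)\to V$ and $\beta':V\to B(-\delta)$, with composite $T^{2\delta}$ times the unit. At any stalk, the late part contributes nothing to either group of maps, and the contribution of the short part is killed by $T^\delta$. The main bar contributes a one-dimensional space. As $T^\delta\beta'\alpha'\neq0$, the maps $\alpha=T^\delta\alpha'$ and $\beta=T^\delta\beta'$ have nonzero main components, and no other components.

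If $X$ is an interval, subdivide it into finitely many closed intervals on which $\alpha$ and $\beta$ exist. At a common endpoint, the two choices agree up to $k^\times$. After rescaling successively, they glue by Mayer--Vietoris.
\end{proof}

\section{Torsors under the real line}

\begin{theorem}\label{thm:R}
For any field $k$, every $\R$-torsor over $\W_k$ is trivial.
\end{theorem}

We will recognize sections through their characters. No coherence is required of the isomorphism in the next lemma.

\begin{lemma}\label{lem:character}
Let $\E$ be a $\W$-algebra and let $\mathcal L\in\D(\R,\E)$ be invertible, with $\mathrm{add}^*\mathcal L\cong\mathcal L\boxtimes\mathcal L$. There is a unique $s\in\R(\E)$ with $\mathcal L\cong\Sph(s\xi)$, where $\xi$ is the coordinate on $\R$.
\end{lemma}

\begin{proof}
Write $\mathcal L$ as the Fourier transform of $\ell\in\D(\R,\E)$. The Fourier transform on $\R^2$ turns the hypothesis into $\ell\boxtimes\ell\cong\Delta_*\ell$. Moreover $\Gamma_c(\ell)=\mathcal L_0\cong1$. By self-duality of $\D(\R,\Sp)$, the object $\ell$ is equivalent to the colimit-preserving functor
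\[
F=\Gamma_c(\ell\otimes-):\D(\R,\Sp)\to\E.
\]
This functor satisfies $F(1)\cong1$, and $F(K)\otimes F(K')\cong F(K\otimes K')$ naturally in $K,K'$. Hence, for open $U\subset\R$, the maps $F(1_U)\to F(1)$ are coidempotents, compatibly with finite intersections and arbitrary unions. They define a point $s\in\R(\E)$. The functors $F$ and $s^*$ agree on the poset of open subsets, so $F\cong s^*$ and $\mathcal L\cong\Sph(s\xi)$. Uniqueness holds because a coidempotent is determined by the ideal it generates.
\end{proof}

Suppose that an $\R$-torsor over $\W_k$ is given by a cover $\E$ and a cocycle $a\in\R(\E\otimes_{\W_k}\E)$. For a continuous function $\psi:X\to\R$, twist the descent datum of $\D(X,\E)$ by $\Sph(a\psi)$. This defines an invertible $\D(X,\W_k)$-module $\M(\psi)$. Its formation commutes with pullback in $X$, and
\[
\M(\psi)\otimes\M(\psi')=\M(\psi+\psi'),\qquad\M(0)=\D(X,\W_k).
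\]

\begin{proposition}\label{prop:approx}
Let $0<\delta<c$ and let $I\subset\R$ be a compact interval. Over $I$, there are tame objects $x\in\M(\xi)$ and $y\in\M(-\xi)$ such that all stalks of $x\otimes y$ are $(\delta,c)$-simple.
\end{proposition}

\begin{proof}
Choose $\delta'\leq\delta/14$ and a multiple $c'\geq c+14\delta'$ of $\delta'$, and put $s=\Sph[0,c')$. Over $[-1,1]$, both categories have fibre $\W_k$ at $0$. By Lemma~\ref{lem:lift}, there are tame $x'\in\M(\xi)$ and $y'\in\M(-\xi)$ whose stalks at $0$ are $3\delta'$-interleaved with $s^{\otimes2}$. By Lemma~\ref{lem:spread}, the stalks of $x'\otimes y'$ on some interval $[-\eta,\eta]$ are $7\delta'$-interleaved with $s^{\otimes4}$. This object has one bar $[0,c')$, and its other bars are born at or after $c'$. By stability, these stalks are $(\delta,c)$-simple.

Choose $n$ with $I\subset[-n\eta,n\eta]$, and put
\[
x(\xi)=x'(\xi/n)^{\otimes n},\qquad y(\xi)=y'(\xi/n)^{\otimes n}.
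\]
These objects lie in $\M(\xi)$ and $\M(-\xi)$. Lemmas~\ref{lem:tame} and~\ref{lem:simple} finish the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:R}]
Put $\delta_n=2^{-n}/1000$, $c_n=n+2$ and $I_n=[-n,n]$, and choose corresponding objects $x_n,y_n$ by Proposition~\ref{prop:approx}.

Consider a tensor product of stalks $x_m(\xi_i)$ and $y_{m'}(\xi_j')$, with all indices $m,m'\geq n$ and $\sum\xi_i=\sum\xi'_j$. It lies in $\W_k$, and it is $(\delta_n,c_n)$-simple. Indeed, exchanging the letters $x$ and $y$ gives a second such object, and the product of the two is a product of stalks of the sheaves $x_m\otimes y_m$; now apply Lemma~\ref{lem:simple}. By Lemma~\ref{lem:family}, the position depends continuously on the parameters.

\emph{Step 1: Normalization.} We may twist each $x_n$ and $y_n$ by $\Sph(h)[m]$ for a continuous function $h$ and an integer $m$. By induction on $n$, we arrange that
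\[
\pos(x_n\otimes y_n)=0,\qquad\pos(x_{n+1}\otimes y_n)=0\quad\text{on }I_n.
\]
By additivity, also $\pos(x_n\otimes y_{n+1})=0$, and
\[
j(\xi,\eta)=\pos\bigl(x_n(\xi)\otimes x_n(\eta)\otimes y_n(\xi+\eta)\bigr)
\]
is independent of $n$ once it is defined. It is a continuous symmetric $2$-cocycle, since
\[
j(\xi,\eta)+j(\xi+\eta,\zeta)=\pos\bigl(x_n(\xi)\otimes x_n(\eta)\otimes x_n(\zeta)\otimes y_n(\xi+\eta+\zeta)\bigr).
\]
Its $\Z$-component is constant. Its $\R$-component defines a locally compact abelian extension of $\R$ by $\R$, and such an extension splits. So $j(\xi,\eta)=h(\xi)+h(\eta)-h(\xi+\eta)$ for a continuous $h:\R\to\R\times\Z$. Twisting all $x_n$ by $-h$ and all $y_n$ by $h$, we may assume $j=0$.

\emph{Step 2: Transition maps.} Apply Lemma~\ref{lem:family} on $I_n$, taking $\alpha$ for $x_{n+1}\otimes y_n$ and $\beta$ for $x_n\otimes y_n$. We get
\[
x_n(2\delta_n)\xrightarrow{\alpha}x_n\otimes(x_{n+1}\otimes y_n)\cong x_{n+1}\otimes(x_n\otimes y_n)\xrightarrow{\beta}x_{n+1}\otimes B(-2\delta_n).
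\]
With $\epsilon_n=4\sum_{i\geq n}\delta_i$, this extends to a $B$-linear map
\[
x_n(\epsilon_n)\otimes B\to x_{n+1}(\epsilon_{n+1})\otimes B.
\]
Extend the $n$-th term by zero from $(-n,n)$ to $\R$, and let $L\in\Mod_B(\M(\xi))$ be the colimit. Define $L'\in\Mod_B(\M(-\xi))$ in the same way from the $y_n$.

\emph{Step 3: The limit.} We claim that both
\[
L(\xi)\otimes_BL'(\xi)\qquad\text{and}\qquad L(\xi)\otimes_BL(\eta)\otimes_BL'(\xi+\eta)
\]
are isomorphic to the constant sheaf $B$, on $\R$ and $\R^2$ respectively. Let $N$ be either of them, with $d=2$ or $3$ factors. A stalk of $N$ is a colimit of objects $z_n(d\epsilon_n)\otimes B$, where $z_n$ is $(\delta_n,c_n)$-simple of position zero.

For any such object $z$ and any $0\leq r\leq1/4$, we have
\begin{equation}\label{eq:three}
z(r)\otimes B=B(r)\oplus(\text{killed by }T^{\delta_n})\oplus(\text{vanishing on }\Fil_{<c_n}).
\end{equation}
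So the image of $H_0\Fil_{1/2}\to H_0\Fil_{3/4}$ on this object is a line, spanned by the generator of $B(r)$. This line is functorial for all maps. Changing one factor at a time, each transition map is a composite of maps $\alpha\otimes\mathrm{id}$, isomorphisms, and maps $\beta\otimes\mathrm{id}$. All intermediate objects have the form \eqref{eq:three}, and each of these maps is nonzero on the line. Hence all composites of transition maps have a nonzero component between the first summands of \eqref{eq:three}.

On $B$-modules, completeness is automatic, so $\Fil_{<r}$ commutes with colimits. A class in $H_*\Fil_{<r}$ at some stage comes from $\Fil_{r'}$ for some $r'<r$. At a later stage $n$ with $\delta_n<r-r'$ and $c_n>r$, its image in $H_*\Fil_{<r}$ lies in the first summand of \eqref{eq:three}. It follows that each stalk of $\Fil_{<r}N$ is $k$ for $0<r\leq1$, with invertible transition maps, and is zero for all other $r$.

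Therefore $N\cong\mathcal K\otimes B$, where $\mathcal K=\Fil_{<1}N$ is a sheaf with one-dimensional stalks in degree $0$. For large $n$, the local maps $\alpha$ of Lemma~\ref{lem:family}, applied to the family $z_n$, give local sections of $\mathcal K$ that generate all stalks. Thus $\mathcal K$ is locally constant, and hence constant. This proves the claim.

\emph{Step 4: The section.} Over $\E_B=\Mod_B(\E)$, the object $L$ becomes an invertible object $\mathcal L\in\D(\R,\E_B)$ with $\mathrm{add}^*\mathcal L\cong\mathcal L\boxtimes\mathcal L$. By Lemma~\ref{lem:character}, $\mathcal L\cong\Sph(s\xi)$ for some $s\in\R(\E_B)$. The descent datum of $L$ is an isomorphism $p_1^*\mathcal L\cong p_2^*\mathcal L\otimes\Sph(a\xi)$. The uniqueness in that lemma gives $p_1^*s-p_2^*s=a$. So the torsor is trivial over $B$, and we conclude by Lemma~\ref{lem:nil}.
\end{proof}

\section{Universality of $\Pi_k$}

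To deduce Theorem~\ref{thm:field}, we have to deal with the component group and the fundamental group of $G$. For both, a finite extension of $k$ suffices.

\begin{lemma}\label{lem:discrete}
Let $Y$ be a sheaf over $\Spec(k)$ that is locally isomorphic to a nonempty discrete set $X$. Then $Y$ has a point over a finite extension of $k$.
\end{lemma}

\begin{proof}
By descent, $Y=\Spec(\mathcal C)$, and $\pi^*:\D(k)\to\mathcal C$ has a left adjoint $\pi_!$ compatible with base change. Then $V=\pi_!1$ is a nonzero graded cocommutative coalgebra over $k$. It has a nonzero finite-dimensional graded subcoalgebra. In the dual algebra, elements of nonzero degree are nilpotent, so it maps to a finite extension $k'$ of $k$ in degree $0$. This gives a group-like element $g$ of $V\otimes k'$.

A point of $Y$ over a $2$-ring $\E$ gives a group-like map $1\to V\otimes1$ in the homotopy category of $\E$. It is enough to show that this is a bijection when $Y_\E\cong X$. For then $g$ defines a point over a cover of $k'$, and this point descends by uniqueness.

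So let $g:1\to\bigoplus_X1$ be group-like. Its components $g_x$ are orthogonal idempotents. Projecting the identity $\Delta g=g\otimes g$ to the diagonal gives
\[
g=\mathrm{diag}(g_x)\circ g.
\]
On the closed subset where all $g_x$ vanish, we get $g=0$. As the counit of $g$ is $1$, this subset is empty. So the $g_x$ define a point of $X(\E)$. By the same identity, $g$ is the inclusion of the $x$-th summand wherever $g_x=1$.
\end{proof}

\begin{lemma}\label{lem:gerbe}
Every gerbe $\mathcal G$ banded by $\Z$ over $\Spec(k)$ has a point over a finite extension of $k$.
\end{lemma}

\begin{proof}
We first check that $B\Z=\Spec(\mathrm{Fun}(B\Z,\Sp))$. The stalk functor $e^*:\mathrm{Fun}(B\Z,\Sp)\to\Sp$ is a cover by (a), and the unit $\mathrm{id}\to e^*e_!=\bigoplus_\Z$ splits linearly. Let $f^*:\Sp\to\E$ be the base change of $e^*$ along itself. Every object of $\E$ is a retract of some $f^*V$, and the same is true in $\D(\Z,\Sp)$. The comparison functor $\E\to\D(\Z,\Sp)$ commutes with the left adjoints $f_!$, as one checks on the unit, which generates $\E$. So it is an equivalence, and the \v Cech nerve of $e^*$ is that of the group $\Z$.

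By descent, $\mathcal G=\Spec(\mathcal C)$ for a twisted form $\mathcal C$ of $\mathrm{Fun}(B\Z,\D(k))$. We need a $k$-linear symmetric monoidal functor $\mathcal C\to\D(k)$. The action of the band makes $\mathcal C$ an invertible $\D(k[t^{\pm1}])$-module. Over any commutative ring $R$, an invertible presentable stable linear category is the category of modules over a derived Azumaya algebra \cite{Stefanich}. These are classified by $H^2_{\mathrm{et}}(R,\mathbb G_m)\times H^1_{\mathrm{et}}(R,\Z)$ \cite{Toen}. For $R=\bar k[t^{\pm1}]$, this group vanishes by Tsen's theorem and normality. After a finite extension of $k$, we may therefore identify $\mathcal C$ with $\D(k[t^{\pm1}])$ as a module.

The tensor product of $\mathcal C$ is the composite of a $k[t_1^{\pm1},t_2^{\pm1}]$-linear equivalence
\[
\mathcal C\otimes_k\mathcal C\cong\mathcal C\otimes_{k[t^{\pm1}]}k[t_1^{\pm1},t_2^{\pm1}],\qquad t\mapsto t_1t_2,
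\]
with restriction of scalars; this can be checked locally. Under our identification, this equivalence is a shift, which we remove by shifting the identification. The tensor product is then isomorphic to $\otimes_k$ with the diagonal action of $t$. In particular, the heart is a symmetric monoidal subcategory, with unit $k[t^{\pm1}]/(t-1)$.

Let $\omega$ be the forgetful functor from the heart to vector spaces. Natural automorphisms of $\omega^{\otimes n}$ are units of $k[t_1^{\pm1},\ldots,t_n^{\pm1}]$, that is, scalar multiples of monomials. Multiplying $\omega(V)\otimes\omega(V')\cong\omega(V\otimes V')$ by such a unit, we make it compatible with both unit constraints. The defects of associativity and of symmetry are then units that equal $1$ whenever one variable is set to $1$. So they are trivial, and $\omega$ is symmetric monoidal.

Thus the object $k[t^{\pm1}]$ corepresenting $\omega$ is a cocommutative coalgebra in the heart, and hence in $\mathcal C$. This makes $\Hom(k[t^{\pm1}],-):\mathcal C\to\D(k)$ lax symmetric monoidal. It preserves colimits and its structure maps are isomorphisms on the heart, so it is symmetric monoidal.
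\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
By Corollary~\ref{cor:cech}, it remains to show that a $G$-torsor $P$ over $k$ becomes trivial over $\W_{k^s}$ when $G^\circ$ is solvable. By Lemma~\ref{lem:nil}, we may replace $k$ by a finite extension.

Suppose first that $G$ is a Lie group. By Lemma~\ref{lem:discrete}, applied to $P/G^\circ$, we may assume that $G$ is connected. Then $\pi_1(G)\cong\Z^r$, so the universal cover of $G$ is obtained by $r$ successive central extensions by $\Z$. The lifts of a torsor along such an extension form a gerbe banded by $\Z$. By Lemma~\ref{lem:gerbe}, we may assume that $G$ is simply connected.

If $G\neq1$, it now has a closed normal subgroup $G_1$, again simply connected and solvable, with $G/G_1\cong\R$. For any $G$-torsor over $\W_k$, the quotient by $G_1$ is trivial by Theorem~\ref{thm:R}, so the torsor reduces to $G_1$. By induction on the dimension, it is trivial.

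In general, choose an open subgroup $G'\subset G$ with $G'/G^\circ$ compact. By Lemma~\ref{lem:discrete}, applied to $P/G'$, we may assume $G=G'$. By the Gleason--Yamabe theorem, $G$ is a cofiltered limit of Lie groups $G/K_i$ with $K_i$ compact. These have solvable identity components. The transition maps are proper, so the limit is also a limit of locales, and hence $P=\lim_iP/K_i$.

By the Lie case and Proposition~\ref{prop:points}, the set $(P/K_i)(\W_{k^s})$ is a torsor under the topological group $G/K_i$. The transition maps between these sets are surjective with compact fibres, so their limit is nonempty.
\end{proof}

\section{New $\R_{>0}$-torsors over $\Spec(\Z)$}

The idea of the construction is that a function $f$ provides a scale near its zero locus, and a scale trivializes $\mathcal W$. To define the scale, we need roots of $f$. The torsor will nevertheless descend, because two choices of roots give the same scale to arbitrary precision as one approaches the locus where $f$ is invertible.

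\begin{proposition}\label{prop:Pf}
Let $A$ be a commutative ring and $f\in A$. There is an $\R$-torsor $P_f$ over $A$ that is trivial over $A[1/f]$ and isomorphic to $\mathcal W$ over $A/f$.
\end{proposition}

\begin{proof}
Let $A'=A[t^{\mathbb Q_{\geq0}}]/(t-f)$. This is a free $A$-module with $1$ as a basis element, so it is a cover by (b). Let $\mathcal F$ be the $2$-ring of $\mathbb Q$-filtered spectra. There is a map $\mathcal F\to\D(A')$ sending $\Sph(q)$ to $A'$ and $T^q$ to $t^q$.

The spectrum of $\mathcal F$ is covered by two open subsets. The first, $U$, is the almost locus, given by $\colim_{q\downarrow0}\Sph(q)\to\Sph(0)$. The second, $V$, is the formal completion along $T=0$; its closed complement is the locus where $T$ is invertible. Their intersection is $\Spec(\W)$, see \cite[\S5]{Scholze}. We use the same letters for their preimages in $\Spec(A')$. Note that $V$ is already defined over $A$.

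On $U\cap V$, we thus have a section $w$ of $\mathcal W$. Use it to glue the trivial torsor on $U$ to the torsor $\mathcal W$ on $V$, and call the result $P'$.

Over $A'\otimes_AA'$, we have two open subsets $U_1,U_2$. On $O=U_1\cap U_2\cap V$ we have two sections $w_1,w_2$, with ratio $\lambda:O\to\R_{>0}$ as in \eqref{eq:WW}. We claim that $\log\lambda$ extends to a map $U_1\cap U_2\to\R$ that vanishes on the closed complement $Z$ of $O$.

Let $\lambda_0>1$ and consider the closed subset $K=\{\lambda\geq\lambda_0\}$ of $O$. Choose $N$ with $N\lambda_0\geq N+1$. On $K$, the map $\Sph(N\lambda)\to\Sph(0)$ factors through $\Sph(N+1)\to\Sph(0)$. By the definitions of $w_1$ and $w_2$, these two maps are isomorphic to $f^N$ and $f^{N+1}$. So $f^N(1-fb)=0$ for some endomorphism $b$ of $1_K$. The cone of $1-fb$ is an object over $V$ on which $f$ is invertible, so it vanishes. Therefore
\[
f^N=0\quad\text{on }K.
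\]
The same argument applies to $\{\lambda\leq\lambda_0^{-1}\}$.

Let $j:O\to U_1\cap U_2$ be the inclusion, and let $K$ now be the preimage under $\log\lambda$ of any closed subset of $\R$ not containing $0$. Then $j_*1_K$ is killed by a power of $f$, so it vanishes on $Z$. Hence $j_*1_K=j_!1_K$ is an idempotent algebra, and $K$ is closed in $U_1\cap U_2$.

We now assign to an open subset $\Omega\subset\R$ an open subset of $U_1\cap U_2$. If $0\notin\Omega$, take $(\log\lambda)^{-1}(\Omega)$. If $0\in\Omega$, take the complement of $(\log\lambda)^{-1}(\R\setminus\Omega)$. This assignment restricts to $\log\lambda$ on $O$ and to the constant map $0$ on $Z$. So it is a frame homomorphism, which proves the claim.

The two pullbacks of $P'$ are both equal to $\mathcal W$ on $V$, and are both trivial on $U_1\cap U_2$. In these trivializations, the identity of $\mathcal W$ is given on $O$ by $\pm\log\lambda$. By the claim, it extends to an isomorphism $p_1^*P'\cong p_2^*P'$ that respects the trivializations where $f$ is invertible. The cocycle condition holds on $V$ and on its closed complement, so it holds everywhere. The descended torsor $P_f$ is as required.
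\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ring}]
The slope is $\R$-linear in the torsor, and $\mathcal W-P_f$ has as its slope the characteristic function of $\Spec(A[1/f])$. These functions are closed under products, so they span all functions that are locally constant for the constructible topology. This proves the second assertion.

For the first, replace $A$ by its universal absolutely flat algebra. This has the same residue fields, and its spectrum is $\Spec(A)$ with the constructible topology. A residue field $\kappa=\kappa(\mathfrak p)$ is now the filtered colimit of the idempotent algebras given by the clopen neighbourhoods of $\mathfrak p$.

Let $\M_\xi$, $\xi\in\R$, be the invertible $\W_A$-modules obtained from $P$ by twisting with $\Sph(a\xi)$ as before. Let $\rho$ be the rescaling automorphism of $\W_A$ with $\rho\Sph(r)=\Sph(2r)$. Since $P$ is defined over $A$, it induces equivalences $\rho:\M_\xi\to\M_{2\xi}$. For tame $x\in\M_1$ and $y\in\M_{-1}$, we get tame objects
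\[
V=x\otimes y,\qquad V'=x\otimes x\otimes\rho(y)
\]
of $\W_A$.

For any prime $\mathfrak q$, the torsor $P$ has a section over $\W_{\kappa(\mathfrak q)}$, and $\rho$ translates this section by $\pm\theta_P(\mathfrak q)\log2$. The section trivializes all $\M_\xi$, and turns $x,y$ into objects $x_{\mathfrak q},y_{\mathfrak q}\in\W_{\kappa(\mathfrak q)}$. Then
\[
V_{\mathfrak q}=x_{\mathfrak q}\otimes y_{\mathfrak q},\qquad V'_{\mathfrak q}=x_{\mathfrak q}\otimes x_{\mathfrak q}\otimes\rho(y_{\mathfrak q})\otimes\Sph(\gamma\theta_P(\mathfrak q)),
\]
where $\gamma=\pm2\log2$ has a sign depending only on conventions. Suppose that $V_{\mathfrak q}$ is $(\delta,c)$-simple with $2\delta<c$. By Lemma~\ref{lem:simple}, $V'_{\mathfrak q}$ is $(2\delta,c)$-simple. Writing $h$ for the birth of the main bar, we get
\begin{equation}\label{eq:slope}
\gamma\,\theta_P(\mathfrak q)=h(V'_{\mathfrak q})-2h(V_{\mathfrak q}).
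\end{equation}

Apply Lemma~\ref{lem:lift} with $e=\kappa$. As in Proposition~\ref{prop:approx}, we obtain $x,y$ for which $V_{\mathfrak p}$ is $(1,10)$-simple. The sums of bars that represent $V_{\mathfrak p}$ and $V'_{\mathfrak p}$ also define tame objects of $\W_A$. By Lemma~\ref{lem:spread}, for any $\epsilon>0$ these are $\epsilon$-interleaved with $V$ and $V'$ on a neighbourhood of $\mathfrak p$. For small $\epsilon$, stability shows that \eqref{eq:slope} applies on this neighbourhood, and that $|\gamma|\cdot|\theta_P(\mathfrak q)-\theta_P(\mathfrak p)|\leq3\epsilon$ there.
\end{proof}

\section{Outlook}

The natural guess is that Theorem~\ref{thm:field} holds for all locally compact groups. The first open cases are $\mathrm{SU}(2)$ and $\mathrm{SL}_2(\R)$. Our proof uses that the categories $\M_\xi$ are invertible, so that tensor products of their objects have barcodes. For these groups, one would have to replace the $\M_\xi$ by twisted categories attached to coadjoint orbits, which should not be invertible.

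Over $\Z$, Theorem~\ref{thm:ring} shows that the slopes are dense in the space of convergent sequences indexed by the primes. We have not determined the exact image of the slope map, nor its kernel. The construction of $P_p$ interpolates along the $p$-adic branch of the Berkovich spectrum of $\Z$. This suggests describing all torsors over $\Spec(\Z)$ in terms of the rescaling flow on that space.

\begin{thebibliography}{99}
\bibitem{Aoki} K.~Aoki, \emph{The sheaves--spectrum adjunction}, arXiv:2302.04069.
\bibitem{CCS} F.~Chazal, W.~Crawley-Boevey, V.~de Silva, \emph{The observable structure of persistence modules}, arXiv:1405.5644.
\bibitem{CSGO} F.~Chazal, V.~de Silva, M.~Glisse, S.~Oudot, \emph{The structure and stability of persistence modules}, arXiv:1207.3674.
\bibitem{Efimov} A.~I.~Efimov, \emph{K-theory and localizing invariants of large categories}, arXiv:2405.12169.
\bibitem{KZ} T.~Kuwagaki, B.~Zhang, \emph{Almost mathematics, persistence modules, and Tamarkin category}, arXiv:2503.15933.
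\bibitem{HA} J.~Lurie, \emph{Higher Algebra}, 2017.
\bibitem{Mathew} A.~Mathew, \emph{The Galois group of a stable homotopy theory}, Adv. Math. 291 (2016), 403--541.
\bibitem{Scholze} P.~Scholze, \emph{Wild Betti sheaves}, arXiv preprint, 2025.
\bibitem{Stefanich} G.~Stefanich, \emph{Classification of fully dualizable linear categories}, arXiv:2307.16337.
\bibitem{Tamarkin} D.~Tamarkin, \emph{Microlocal condition for non-displaceability}, in: Algebraic and Analytic Microlocal Analysis, Springer, 2018.
\bibitem{Toen} B.~To\"en, \emph{Derived Azumaya algebras and generators for twisted derived categories}, Invent. Math. 189 (2012), 581--652.
\bibitem{Vaintrob} D.~Vaintrob, \emph{Coherent-constructible correspondences and log-perfectoid almost mirror symmetry for the torus}, preprint.
\bibitem{Viterbo} C.~Viterbo, \emph{Symplectic homogenization}, J. \'Ec. polytech. Math. 10 (2023).
\end{thebibliography}

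\end{document}
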